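\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\sig}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Si}{\mathcal S}
\newcommand{\Wi}{\mathcal W}
\newcommand{\rbf}{\mathbf r}
\newcommand{\abf}{\mathbf a}
\newcommand{\ov}{\overline}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{Stability bounds from a quadratic recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Swart, Szab\'o, and Toninelli (2025) proved two lower bounds on the density of
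ones in a noisy monotone cellular automaton with random update rules on a
countable group. Their proof takes the existence of Toom contours from an
earlier paper and controls the Peierls sum with a Markov chain that grows
contours edge by edge. We give a short, self-contained proof of both bounds.
The general bound follows from a recursion with three terms, which shows that
the density of zeros is at most any positive solution $q$ of
$p+c_\bullet q+c_\circ q^2\leq q$. The bound for two charges follows by erasing
the loops of a single walk. The constants improve as a side effect: for Toom's
rule we obtain $p_{\rm c}\geq1/1352$ in place of $1/12000$.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Monotone cellular automata}\label{S:auto}

We work in the setting of \cite{SST25}. Space-time is a countable group $\La$,
written multiplicatively but with unit $0$, together with a homomorphism
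$h:\La\to\Z$. We call $h(i)$ the \emph{height} of the site $i$; greater height
means earlier time. Let $\varphi_1,\ldots,\varphi_m:\{0,1\}^\La\to\{0,1\}$ be
monotone, non-constant maps, each depending on finitely many coordinates, all of
height one. Put $\varphi_0:=0$.

Fix a probability distribution $\rbf$ on $\{1,\ldots,m\}$ and $p\in[0,1]$. Let
$(\mu(i))_{i\in\La}$ be independent, with $\P[\mu(i)=0]=p$ and
$\P[\mu(i)=k]=(1-p)\rbf(k)$ for $k\geq1$. Sites with $\mu(i)=0$ are
\emph{defective}. A \emph{trajectory} is an $x\in\{0,1\}^\La$ that satisfies
\begin{equation}\label{traj}
x(i)=\varphi_{\mu(i)}\big((x(ij))_{j\in\La}\big)
\end{equation}
for all $i\in\La$. Let $X_n$ be the configuration that equals one at all heights
above $n$ and satisfies \eqref{traj} at all other sites. By monotonicity, $X_n$
dominates every trajectory and decreases in $n$. Its limit $\ov X^p$ is
therefore the \emph{maximal trajectory}.

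\subsection{Stability}

Set
\[
\ov\rho(p):=\P\big[\ov X^p(0)=1\big]\quad\mbox{and}\quad
p_{\rm c}:=\sup\{p:\ov\rho(p)>0\}.
\]
The automaton is \emph{stable} if $\ov\rho(p)\to1$ as $p\to0$. Toom
\cite{Too80} characterised stability for a single rule on the integer lattice.
Swart, Szab\'o, and Toninelli recast his Peierls argument in \cite{SST24}. In
\cite{SST25} they applied it to automata with several rules, where even without
noise an island of zeros may survive for an unbounded random time. Their main
results are two explicit bounds on $\ov\rho(p)$ \cite[Thms~10 and~11]{SST25}.

Our aim is to prove these bounds simply and from first principles. After three
examples, we state versions with fewer parameters as Theorems~\ref{T:two}
and~\ref{T:gen}, and the original statements as Theorem~\ref{T:SST}.
Section~\ref{S:cert} proves Theorem~\ref{T:gen}, and Section~\ref{S:two} proves
Theorem~\ref{T:two}. The remaining results follow in Section~\ref{S:eval} by
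substituting parameters. No outside result is used.

\subsection{Three examples}\label{S:ex}

Let $\La=\Z^3$. \emph{Toom's rule} takes the majority of the values at the three
unit vectors, with $h(i)=i_1+i_2+i_3$. Up to an automorphism of $\Z^3$, this is
North-East-Center voting. For the other two examples, let $h(i)=-i_3$ and
\[
y_0:=(0,0,-1),\quad y_1:=(1,1,-1),\quad y_2:=(-1,0,-1),\quad y_3:=(0,-1,-1).
\]
In the \emph{triangular model}, $m=3$, $\rbf$ is uniform, and $\varphi_k$ takes
the majority on $\{y_0,\ldots,y_3\}\setminus\{y_k\}$. In the \emph{cooperative
branching model}, $m=2$, $\rbf=(r,1-r)$, and
\[
\varphi_1(x)=x(y_0)\vee\big[x(1,0,-1)\wedge x(0,1,-1)\big],\qquad
\varphi_2(x)=x(y_0).
\]

\begin{theorem}[Explicit bounds]\label{T:ex}\leavevmode
\begin{enumerate}
\item Toom's rule is stable, and $p_{\rm c}\geq1/1352$.
\item The triangular model is stable, and $p_{\rm c}\geq10^{-8}$.
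\item For the cooperative branching model with $r>0$, one has
$1-\ov\rho(p)\leq3p/r$ whenever $p\leq r^2/117$.
\end{enumerate}
\end{theorem}

This implies \cite[Thms~3--5]{SST25}, where the first two bounds are $1/12000$
and $7.7\cdot10^{-13}$.

\subsection{Two abstract bounds}\label{S:abs}

Fix $\sig\geq2$; the indices $s\in\{1,\ldots,\sig\}$ are called \emph{charges}.
Fix $\lambda\in\R$ and a \emph{polar function}, by which we mean a homomorphism
$L:\La\to\R^\sig$ with $\sum_sL_s=0$. The \emph{weights}
$w_s:=e^{-\lambda L_s}$ satisfy
\begin{equation}\label{w}
w_s(ij)=w_s(i)w_s(j)\quad\mbox{and}\quad\prod_{s=1}^\sig w_s(i)=1.
\end{equation}
For a set $S$ of charges we put $w_S(i):=\prod_{s\in S}w_s(i)$. The weight of a
set of sites is the sum of the weights of its elements.

For each charge $s$ and $1\leq k\leq m$, fix a finite set $A_{s,k}$ of sites of
height one with $\varphi_k(1_{A_{s,k}})=1$. Such a set is nonempty. Put
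$A_{s,0}:=\emptyset$ and
\[
A_s:=\bigcup_kA_{s,k},\qquad\De_k:=\bigcup_sA_{s,k},\qquad\De:=\bigcup_k\De_k.
\]
Both bounds are expressed through the inequality
\begin{equation}\label{quad}
p+c_\bullet q+c_\circ q^2\leq q.
\end{equation}

\begin{theorem}[Two charges]\label{T:two}
Let $\sig=2$ and
\[
c_\bullet:=w_2(A_2)\sum_{k=1}^m\rbf(k)w_1(A_{1,k}),\qquad
c_\circ:=w_2(A_1)\max_kw_1(A_{2,k}).
\]
Then $1-\ov\rho(p)\leq q$ for each $q>0$ that satisfies \eqref{quad}.
\end{theorem}

For general $\sig$, we choose functions
$\tau_1,\ldots,\tau_\sig:\{1,\ldots,m\}\to(0,\infty)$ and
$\nu:\La\to[0,\infty)$, and constants $c_1,\ldots,c_\sig>0$ and $0<\de\leq1$,
such that:
\begin{itemize}
\item[(A1)] $w_s(A_{s,k})\leq c_s\tau_s(k)$ for all $s<\sig$ and all $k$.
\item[(A2)] $w_\sig(j)\leq\nu(j)\tau_\sig(k)$ for all $k$ and $j\in A_{\sig,k}$,
and $\sum_j\nu(j)\leq c_\sig$.
\item[(A3)] For each charge $t$, the function
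$\ov\tau_t(k):=\max_{S\ni t}\prod_{s\in S}\tau_s(k)$ satisfies
$\ov\tau_t\leq1/\de$ and $\sum_k\rbf(k)\ov\tau_t(k)\leq1$.
\end{itemize}
The maximum in (A3) is over all sets of charges containing $t$. It allows for
several charges sitting at one site. Let $\Si$ be the collection of nonempty
subsets of $\{1,\ldots,\sig-1\}$, and put
\begin{equation}\label{F}
F_S:=\sum_{j\in\De}\;\max_{k:\,j\in\De_k}
\frac{w_S(\De_k\setminus\{j\})}{w_S(j)}\qquad(S\in\Si).
\end{equation}

\begin{theorem}[Any number of charges]\label{T:gen}
Assume {\rm(A1)--(A3)} and let
\[
c_\bullet:=\prod_{s=1}^\sig c_s,\qquad c_\circ:=\de^{-1}\sum_{S\in\Si}F_S.
\]
Then $1-\ov\rho(p)\leq q$ for each $q>0$ that satisfies \eqref{quad}.
\end{theorem}

In either theorem, $c_\bullet<1$ implies stability. Indeed, the choice
$q=2p/(1-c_\bullet)$, together with $\ov\rho(0)=1$, gives
\begin{equation}\label{explicit}
1-\ov\rho(p)\leq\frac{2p}{1-c_\bullet}\qquad\mbox{whenever}\quad
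4pc_\circ\leq(1-c_\bullet)^2.
\end{equation}
For $m=1$ one can take
\begin{equation}\label{det}
\tau_s=\de=1,\qquad\nu=w_\sig1_{A_\sig},\qquad c_s=w_s(A_s).
\end{equation}
If $L_s>0$ on $A_s$ for each $s$, then $c_\bullet<1$ for large $\lambda$. This is
Toom's criterion \cite[Thm~1]{Too80} in the present setting.

\subsection{The bounds of Swart, Szab\'o, and Toninelli}

We recall the parameters of \cite{SST25}. For each charge $s$ and
$1\leq k\leq m$, let $\abf^\bullet_{s,k}$ and $\abf^\circ_{s,k}$ be
subprobability distributions on $A_{s,k}$ and $\De_k$, respectively, and let
$\hat\rbf_s$ be a probability distribution on $\{1,\ldots,m\}$. Let
$\alpha^\bullet_{s,k},\alpha^\circ_{s,k},\beta_{s,k}$ and, if $\sig=2$,
$\tilde\alpha^\circ_{s,k}$ be minimal subject to
\[
\begin{array}{l@{\qquad}l}
w_s\leq\alpha^\bullet_{s,k}\abf^\bullet_{s,k}\ \mbox{ on }A_{s,k},&
w_s\leq\alpha^\circ_{s,k}\abf^\circ_{s,k}\ \mbox{ on }\De_k,\\[4pt]
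\rbf(k)\leq\beta_{s,k}\hat\rbf_s(k),&
w_s\leq\tilde\alpha^\circ_{s,k}\abf^\circ_{s,k}\ \mbox{ on }A_{3-s,k}.
\end{array}
\]
These constants are taken to be finite wherever they are used. Put
$B_\star:=\sum_j\max_k\abf^\star_{\sig,k}(j)$ for $\star\in\{\bullet,\circ\}$.

\begin{theorem}[Theorems 10 and 11 of \cite{SST25}]\label{T:SST}
Define $C_\bullet$ and $C_\circ$ in one of the following ways.
\begin{enumerate}
\item Suppose that $\sig=2$ and $\hat\rbf_2=\rbf$. Put
\[
\ga^\bullet_s:=\max_k\beta_{s,k}\alpha^\bullet_{s,k},\qquad
\ga^\circ_s:=\max_k\tilde\alpha^\circ_{s,k},\qquad
C_\star:=B_\star\ga^\star_1\ga^\star_2.
\]
\item Suppose that $\beta_{t,k}=\prod_{s=1}^\sig\beta^s_{t,k}$, with positive
factors such that $\beta^s_{t,k}\leq1$ for $s\neq t$. Put
$\beta^s_k:=\max_t\beta^s_{t,k}$, $\de:=\min_k\prod_s(1\wedge\beta^s_k)$, and
\begin{gather*}
\ga^\bullet_s:=\max_k\beta^s_k\alpha^\bullet_{s,k},\qquad
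\ga^\circ_s:=\max_k\alpha^\circ_{s,k},\\
C_\bullet:=B_\bullet\prod_s\ga^\bullet_s,\qquad
C_\circ:=\de^{-1}B_\circ\prod_s\ga^\circ_s.
\end{gather*}
\end{enumerate}
Let $0<\hat p<1$ be such that $p_\circ:=1-(1-\hat p)^{-\sig}C_\bullet>0$. Then
\[
1-\ov\rho(p)\leq\frac{p}{\hat p(1-\hat p)}\qquad\mbox{for all}\quad
p\leq\hat p(1-\hat p)p_\circ C_\circ^{-1}.
\]
\end{theorem}

We will obtain this with the smaller bound $p/\hat p$.

\subsection{Discussion}

The proof in \cite{SST25} has three stages. The first, quoted from \cite{SST24},
shows that a zero at the origin forces the presence of a Toom contour or a Toom
cycle. The second constructs a Markov chain on incomplete decorated contours and
computes the law of its final state. The third compares this law with the terms
of the Peierls sum.

For Toom's rule there is a shorter argument, due to Berman and Simon \cite{BS88}
and simplified by G\'acs \cite{Gac21}. It builds an explanation tree whose
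number of edges is at most a constant times its number of defects, and then
counts trees. Such a bound on the edges is not available when a single zero can
persist for arbitrarily long, as in the cooperative branching model with $r<1$.

Our proof borrows from all of these papers. Polar functions are Toom's
\cite{Too80}. Clusters, forks, and the way poles are passed to subclusters come
from his argument as presented in \cite{BS88,Gac21}; our splitting rule is the
case of one fork in the spanning lemma of \cite{Gac21}. The exponential weights,
the tilting of $\rbf$ behind (A3), and the special role of charge $\sig$ come
from \cite{SST25}. The paths in Section~\ref{S:two}, with their ordering
condition, are a variant of the Toom cycles of \cite{SST24}. We obtain them from
first-entrance steps, a device familiar from the Aldous--Broder algorithm
\cite{Ald90}. Bounding a multi-point function by products over disjoint pieces
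is in the spirit of the tree-graph inequalities of \cite{AN84}.

What appears to be new is to take expectations after every single step of the
decomposition (Lemma~\ref{L:rec}), and to measure the result in a way that
reduces the recursion to a scalar one (Definition~\ref{D:mass}). No contour or
tree then has to be assembled, ordered, or counted. In particular, we bound
$1-\ov\rho(p)$ directly and make no statement about the Peierls sum over Toom
contours. We do not address the conjectures of \cite{SST25} on shrinkers and on
the order of $p_{\rm c}$ as $r\to0$.

\section{Certificates}\label{S:cert}

In this section we prove Theorem~\ref{T:gen}.

\subsection{Three rules}

A \emph{tuple} is a sequence $v=(v_1,\ldots,v_\sig)$ of sites, called its
\emph{poles}, that have a common height $h(v)$. Poles may coincide. We put
$w(v):=\prod_sw_s(v_s)$, so that constant tuples have weight one. For
\[
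j=(j_1,\ldots,j_\sig)\in J(v):=A_{1,\mu(v_1)}\times\cdots\times
A_{\sig,\mu(v_\sig)},
\]
we write $vj:=(v_1j_1,\ldots,v_\sig j_\sig)$. A \emph{fork} is a triple of sites
$(a,z,b)$ such that $a$ and $b$ are distinct elements of $z\De_{\mu(z)}$. For
$S\in\Si$ and sites $a,b$ of height $h(v)$, let $[v,a]_S$ be $v$ with the poles
outside $S$ replaced by $a$, and let $[b,v]_S$ be $v$ with the poles in $S$
replaced by $b$. By \eqref{w},
\begin{equation}\label{ww}
w(vj)=w(v)w(j),\qquad
w([v,a]_S)\,w([b,v]_S)=w(v)\,\frac{w_S(b)}{w_S(a)}.
\end{equation}

\begin{defi}[Certificates]
Put $\Wi_0(v):=\emptyset$, and let $\Wi_{N+1}(v)$ consist of the following
finite subsets of $\La$.
\begin{itemize}
\item {\rm Defect:} $\{z\}$, if $v=(z,\ldots,z)$ and $z$ is defective.
\item {\rm Move:} $W\cup\{v_1,\ldots,v_\sig\}$, where $j\in J(v)$ and
$W\in\Wi_N(vj)$.
\item {\rm Split:} $W'\cup\{z\}\cup W''$, where $S\in\Si$, $(a,z,b)$ is a fork
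with $h(a)=h(v)$, and the sets $W'\in\Wi_N([v,a]_S)$ and $W''\in\Wi_N([b,v]_S)$
share no site of height $\geq h(v)$.
\end{itemize}
The elements of $\bigcup_N\Wi_N(v)$ are the \emph{certificates} of $v$.
\end{defi}

Induction on $N$ shows that $\Wi_N(v)$ increases with $N$, and that
\begin{equation}\label{local}
\begin{array}{l}
\mbox{certificates of $v$ contain only sites of height $\geq h(v)-1$,}\\[2pt]
\mbox{the event $\{W\in\Wi_N(v)\}$ depends only on $(\mu(i))_{i\in W}$.}
\end{array}
\end{equation}
For the last statement, note that each rule adds to the certificate the sites at
which it reads $\mu$.

\subsection{Presence of certificates}\label{S:pres}

Suppose that $\ov X^p(0)=0$. Then one of the configurations $X_l$ of
Subsection~\ref{S:auto} vanishes at $0$. If $z$ is a non-defective zero of
$X_l$, then by \eqref{traj} we can choose for each charge $s$ another zero
\[
e_s(z)\in zA_{s,\mu(z)}.
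\]
Let $Z$ consist of $0$ and all sites reached from it by iterating the maps
$e_s$. This set is finite, since $X_l$ has no zeros above height $l$. Write
$e(z):=\{e_1(z),\ldots,e_\sig(z)\}$, with $e(z):=\emptyset$ for defective $z$.

\begin{lemma}[Presence of a certificate]\label{L:pres}
If $\ov X^p(0)=0$, then $(0,\ldots,0)$ has a certificate.
\end{lemma}

\begin{proof}
An \emph{$n$-cluster} is a finite connected multigraph $G$, whose vertices are
sites in $Z$ of height $\geq n$, with two kinds of edges. For every vertex $z$,
each element of $e(z)$ is a vertex and is joined to $z$ by one \emph{arrow}. Any
other edge is a \emph{link}: it joins vertices $a,b$ of height $n$ and carries a
\emph{label} $z$ such that $(a,z,b)$ is a fork. Since $Z$ with its arrows is a
$0$-cluster, it is enough to prove the following claim.
\begin{quote}
In an $n$-cluster $G$, each tuple $v$ of vertices of height $n$ has a
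certificate consisting of vertices and labels of $G$.
\end{quote}
We use induction on the number of edges, for all $n$ at once.

Suppose that $G$ has a link, with label $z$. Deleting it leaves one or two
components, which are $n$-clusters with fewer edges. If one of them contains all
poles, we are done. Otherwise, let $G''$ be the component containing $v_\sig$
and let $G'$ be the other one. Let $a\in G'$ and $b\in G''$ be the ends of the
link, and put $S:=\{s:v_s\in G'\}\in\Si$. Induction gives certificates of
$[v,a]_S$ in $G'$ and of $[b,v]_S$ in $G''$. They can share only labels, which
have height $n-1$. So the split rule applies.

Suppose that $G$ has no links. A defective vertex of height $n$ would be
isolated, hence all of $G$, and then the defect rule applies. If there is no
such vertex, delete every vertex $z$ of height $n$ with its $|e(z)|$ arrows, and
join the elements of $e(z)$ by a path of $|e(z)|-1$ links labelled $z$. This
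preserves connectedness. It yields an $(n+1)$-cluster with fewer edges, whose
vertices and labels are vertices of $G$. Induction gives a certificate of
$(e_1(v_1),\ldots,e_\sig(v_\sig))$ in this cluster, and the move rule applies.
\end{proof}

\subsection{The recursion}

Let $\E_n$ denote integration over the variables $\mu(i)$ with $h(i)\geq n$, the
others being held fixed. We will bound the random functions
\[
g_N(v):=w(v)^{-1}\,\E_{h(v)}\big[|\Wi_N(v)|\big].
\]
Let $I$ be the indicator function of the constant tuples. For a nonnegative
random function $g$ on tuples, put
\begin{align*}
Mg(v)&:=\E\Big[\sum_{j\in J(v)}w(j)\,g(vj)\Big],\\
T_Sg(v)&:=\sum_{a,z,b}g([v,a]_S)\,K_S(a,z,b)\,g([b,v]_S).
\end{align*}
Here $a,b$ range over sites of height $h(v)$, and $K_S(a,z,b)$ is
$w_S(b)/w_S(a)$ if $(a,z,b)$ is a fork and zero otherwise. This kernel depends
on $\mu$ only through $\mu(z)$. Substituting $z=aj^{-1}$ with $j\in\De$ and
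comparing with \eqref{F}, we see that for every $a$ and $\mu$,
\begin{equation}\label{K}
\sum_{z,b}K_S(a,z,b)\leq F_S.
\end{equation}

\begin{lemma}[Recursive inequality]\label{L:rec}
One has $g_{N+1}\leq pI+Mg_N+\sum_{S\in\Si}T_Sg_N$.
\end{lemma}

\begin{proof}
Let $n=h(v)$. We apply $\E_n$ to the number of sets produced by each rule. The
defect rule gives $pI(v)=w(v)pI(v)$.

The move rule produces at most $\sum_{j\in J(v)}|\Wi_N(vj)|$ sets. By
\eqref{local} this number depends only on $\mu$ at heights $\geq n$, so $\E_n$
acts on it as $\E$. Applying $\E_{n+1}$ first, which leaves $J(v)$ fixed, and
using \eqref{ww}, we obtain $w(v)Mg_N(v)$.

In the split rule $h(z)=n-1$, so the forks are held fixed by $\E_n$. If $W'$ and
$W''$ share no site of height $\geq n$, then by \eqref{local} the events
$\{W'\in\Wi_N([v,a]_S)\}$ and $\{W''\in\Wi_N([b,v]_S)\}$ are independent under
$\E_n$. We factorise, extend the sum to all pairs $W',W''$, and use \eqref{ww}.
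This gives at most $w(v)T_Sg_N(v)$ for each $S$.
\end{proof}

\subsection{Reduction to a scalar inequality}

The operator $T_S$ sums over the position of the last pole of $[v,a]_S$. We
therefore want bounds that depend only on the last pole and one other pole, and
that are summable in the last.

\begin{defi}[Domination]\label{D:mass}
We write $g\preceq q$ if for each charge $t<\sig$ there are random variables
$Q_t(i,i',Y)\geq0$, indexed by $i,i'\in\La$ and finite $Y\subset\La$, such that
$Q_t(i,i',Y)$ depends only on $(\mu(y))_{y\in Y}$ and, for all $v$, $i$, and
$\mu$,
\begin{equation}\label{mass}
g(v)\leq\sum_Y\de^{|Y|}Q_t(v_t,v_\sig,Y)\qquad\mbox{and}\qquad
\sum_{i',Y}Q_t(i,i',Y)\leq q.
\end{equation}
\end{defi}

The set $Y$ records the sites at which forks have read $\mu$. It plays no role
when $\de=1$, as in \eqref{det}. Clearly, $g\preceq q$ implies $g\leq q$. Also,
$g\preceq q$ and $g'\preceq q'$ imply $g+g'\preceq q+q'$. The choice
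$Q_t(i,i',Y)=p1_{\{i=i',\,Y=\emptyset\}}$ shows that $pI\preceq p$.

\begin{lemma}[Splits]\label{L:split}
If $g\preceq q$ and $S\in\Si$, then $T_Sg\preceq\de^{-1}F_Sq^2$.
\end{lemma}

\begin{proof}
Fix $t<\sig$. We give a kernel $Q'_t$ that satisfies \eqref{mass} for $T_Sg$.

If $t\in S$, then the poles numbered $t$ and $\sig$ are $v_t,a$ in $[v,a]_S$ and
$b,v_\sig$ in $[b,v]_S$. So we compose the kernels:
\[
Q'_t(i,i',Y):=\de^{-1}\sum_{a,z,b}\ \sum_{Y'\cup\{z\}\cup Y''=Y}
Q_t(i,a,Y')\,K_S(a,z,b)\,Q_t(b,i',Y'').
\]
The first inequality in \eqref{mass} holds because
$\de^{|Y'|+|Y''|}\leq\de^{|Y|-1}$. For the second, sum over $(i',Y'')$, then
over $(z,b)$ using \eqref{K}, and then over $(a,Y')$.

If $t\notin S$, then $[b,v]_S$ retains the poles $v_t,v_\sig$, so \eqref{mass}
bounds $g([b,v]_S)$ by $\sum_Y\de^{|Y|}Q_t(v_t,v_\sig,Y)$ for all $b$. Choosing
any $s\in S$, we also have
\[
\sum_{a,z,b}g([v,a]_S)K_S(a,z,b)\leq F_S\sum_{a,Y}Q_s(v_s,a,Y)\leq F_Sq.
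\]
Hence we can take $Q'_t:=F_Sq\,Q_t$.
\end{proof}

\begin{lemma}[Moves]\label{L:move}
If $g\preceq q$, then $Mg\preceq c_\bullet q$.
\end{lemma}

\begin{proof}
Put $\tau_s(0):=\ov\tau_s(0):=0$, so that $\E[\ov\tau_s(\mu(i))]\leq1$ by (A3).
Fix $t<\sig$, let $c:=\prod_{s\neq t,\sig}c_s$, and define
\[
R(i,i',Y):=\sum_{j\in A_{t,\mu(i)}}\frac{w_t(j)}{\tau_t(\mu(i))}
\sum_{j'\in\La}\nu(j')\,Q_t(ij,i'j',Y),
\]
where the first sum is empty if $\mu(i)=0$. This depends only on $\mu$ in
$Y\cup\{i\}$. By (A1) and (A2), $\sum_{i',Y}R(i,i',Y)\leq c_tc_\sig q$.

Insert \eqref{mass} into the definition of $Mg$. The bound on $g(vj)$ involves
only $j_t$ and $j_\sig$, so the other $j_s$ can be summed out using (A1).
Applying (A2) to $j_\sig$, we get
\[
Mg(v)\leq c\sum_Y\de^{|Y|}\,
\E\Big[R(v_t,v_\sig,Y)\prod_{s=1}^\sig\tau_s(\mu(v_s))\Big].
\]
Group the factors of the product by site, and apply (A3) to each group. The
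group at $v_t$ is at most $\ov\tau_t(\mu(v_t))$. Each group at a site of
$Y\setminus\{v_t\}$ is at most $1/\de$, so these groups are absorbed by
$\de^{|Y|}$. Each remaining group is independent of everything else in the
expectation and has mean at most one. Therefore $Mg(v)\leq Q'(v_t,v_\sig)$,
where
\[
Q'(i,i'):=c\,\E\Big[\ov\tau_t(\mu(i))\sum_YR(i,i',Y)\Big].
\]
This kernel is deterministic and $\sum_{i'}Q'(i,i')\leq c_\bullet q$. So
$Q'(i,i')1_{\{Y=\emptyset\}}$ satisfies \eqref{mass} for $Mg$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:gen}]
We have $g_0=0\preceq q$. If $g_N\preceq q$, then
Lemmas~\ref{L:rec}, \ref{L:split}, and~\ref{L:move} give
$g_{N+1}\preceq p+c_\bullet q+c_\circ q^2\leq q$. Hence $g_N\leq q$ for all $N$.
By Lemma~\ref{L:pres},
\[
1-\ov\rho(p)\leq\lim_{N\to\infty}\P\big[\Wi_N(0,\ldots,0)\neq\emptyset\big]
\leq\sup_N\E\big[g_N(0,\ldots,0)\big]\leq q.\qedhere
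\]
\end{proof}

\section{Two charges}\label{S:two}

In this section $\sig=2$ and we prove Theorem~\ref{T:two}.

\subsection{Presence of a path}

Give each site $z$ three \emph{states} $z^\up,z^\circ,z^\dn$. The following
steps between states, and no others, are \emph{open}:
\[
\begin{array}{ll@{\qquad}ll}
z^\up\to z^\dn&\mbox{if }\mu(z)=0,\\[3pt]
z^\up\to(zj)^\up&\mbox{if }j\in A_{1,\mu(z)},&
(zj)^\dn\to z^\circ&\mbox{if }j\in A_1,\\[3pt]
z^\circ\to(zj)^\up&\mbox{if }j\in A_{2,\mu(z)},&
(zj)^\dn\to z^\dn&\mbox{if }j\in A_2.
\end{array}
\]
Only the steps out of $z^\up$ and $z^\circ$ depend on $\mu(z)$. A sequence of
states is open if all its steps are. By a \emph{path} we mean a finite sequence
of distinct states that starts at $0^\up$, does not continue after $0^\dn$, and
never visits a state $z^\up$ after the state $z^\circ$ of the same site. A path
is \emph{complete} if it ends at $0^\dn$.

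\begin{lemma}[Presence of a path]\label{L:path}
If $\ov X^p(0)=0$, then there is an open complete path.
\end{lemma}

\begin{proof}
Take $Z,e_1,e_2$ as in Subsection~\ref{S:pres}. By downward induction on the
height, define for each $z\in Z$ an open sequence from $z^\up$ to $z^\dn$:
\[
\Gamma(z):=\begin{cases}
z^\up,\ z^\dn&\mbox{if $z$ is defective},\\
z^\up,\ \Gamma(e_1(z)),\ z^\circ,\ \Gamma(e_2(z)),\ z^\dn&\mbox{otherwise.}
\end{cases}
\]
Starting from $0^\dn$, repeatedly go back along the step by which $\Gamma(0)$
first entered the current state. The time of first visit strictly decreases, so
we end at $0^\up$. Read forwards, this is an open sequence of distinct states,
listed in the order of their first visits. It is a path, because in $\Gamma(0)$
each occurrence of $z^\circ$ comes after an occurrence of $z^\up$.
\end{proof}

\subsection{The sum over paths}

\begin{proof}[Proof of Theorem~\ref{T:two}]
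Put $\kappa_\bullet:=\sum_k\rbf(k)w_1(A_{1,k})$ and
$\kappa_\circ:=\max_kw_1(A_{2,k})$. By \eqref{quad},
\begin{equation}\label{qq}
0<c_\bullet+c_\circ q\leq1-p/q\leq1.
\end{equation}
Let $\theta:=(1-p/q)/\kappa_\bullet$ and $\omega(z):=w_1(z)\theta^{h(z)}$, and
define
\[
f(z^\up):=q\,\omega(z),\qquad f(z^\circ):=\theta\kappa_\circ q\,\omega(z),
\qquad f(z^\dn):=\omega(z).
\]
For a state $\xi$, let $f^+(\xi)$ be the sum of $f(\xi')$ over all open steps
$\xi\to\xi'$. Using $w_1(j^{-1})=w_2(j)$ and \eqref{qq}, we find
\begin{align*}
\E[f^+(z^\up)]&\leq(p+\theta\kappa_\bullet q)\,\omega(z)=f(z^\up),\\
f^+(z^\circ)&\leq\theta\kappa_\circ q\,\omega(z)=f(z^\circ),\\
f^+(z^\dn)&=\Big(w_2(A_1)\kappa_\circ q+\frac{w_2(A_2)}{\theta}\Big)\omega(z)
=\Big(c_\circ q+\frac{c_\bullet}{1-p/q}\Big)\omega(z)\leq f(z^\dn).
\end{align*}
A path that ends at $z^\up$ has made no step out of $z^\up$ or $z^\circ$, so the
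event that it is open is independent of $\mu(z)$. The other two bounds hold for
every $\mu$. Hence, for each path $\pi$ with last state $\xi$,
\begin{equation}\label{super}
\E\big[1_{\{\pi\text{ is open}\}}f^+(\xi)\big]\leq
\P[\pi\mbox{ is open}]\,f(\xi).
\end{equation}
Let $u_n$ be the sum of the right-hand side over all paths with $n$ steps, and
let $d_n$ be the contribution of the complete ones. A path with $n+1$ steps
extends an incomplete path with $n$ steps, so \eqref{super} gives
$u_{n+1}\leq u_n-d_n$. Thus $\sum_nd_n\leq u_0=q$. Since $f(0^\dn)=1$, this sum
is the expected number of open complete paths. Now apply Lemma~\ref{L:path}.
\end{proof}

\section{Evaluation of the constants}\label{S:eval}

\subsection{The original parameters}

\begin{proof}[Proof of Theorem~\ref{T:SST}]
We may assume that $p>0$. For $q:=p/\hat p$, the condition on $p$ gives
\[
C_\circ q\leq(1-\hat p)p_\circ\leq1-\hat p-C_\bullet,
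\quad\mbox{so}\quad p+C_\bullet q+C_\circ q^2\leq q.
\]
It therefore suffices to show that $c_\bullet\leq C_\bullet$ and
$c_\circ\leq C_\circ$ in Theorem~\ref{T:two} or~\ref{T:gen}. We discard all $k$
with $\rbf(k)=0$. This does not increase $C_\bullet$ or $C_\circ$, and the
$\hat\rbf_s$ still have total mass at most one.

\medskip\noindent
(i) Here $\beta_{2,k}=1$. Summing the inequalities that define
$\alpha^\bullet$ and $\tilde\alpha^\circ$ gives
\begin{gather*}
\sum_k\rbf(k)w_1(A_{1,k})\leq\sum_k\hat\rbf_1(k)\beta_{1,k}\alpha^\bullet_{1,k}
\leq\ga^\bullet_1,\qquad w_2(A_2)\leq B_\bullet\ga^\bullet_2,\\
\max_kw_1(A_{2,k})\leq\ga^\circ_1,\qquad w_2(A_1)\leq B_\circ\ga^\circ_2.
\end{gather*}
So the constants of Theorem~\ref{T:two} satisfy $c_\star\leq C_\star$.

\medskip\noindent
(ii) In Theorem~\ref{T:gen}, take the given $\de$ and
\[
\tau_s(k):=1/\beta^s_k,\qquad
\nu:=\ga^\bullet_\sig\max_k\abf^\bullet_{\sig,k},\qquad
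c_s:=\ga^\bullet_s\quad(s<\sig),\qquad c_\sig:=B_\bullet\ga^\bullet_\sig.
\]
Then $c_\bullet=C_\bullet$. Conditions (A1) and (A2) follow from
$\alpha^\bullet_{s,k}\leq\ga^\bullet_s\tau_s(k)$. If $t\in S$, then
\[
\prod_{s\in S}\beta^s_k\geq\de\qquad\mbox{and}\qquad
\prod_{s\in S}\beta^s_k\geq\prod_{s\in S}\beta^s_{t,k}\geq\beta_{t,k}.
\]
Hence $\ov\tau_t\leq1/\de$ and $\rbf(k)\ov\tau_t(k)\leq\hat\rbf_t(k)$, which
proves (A3). Finally, $w_s(\De_k)\leq\ga^\circ_s$, so for $j\in\De_k$,
\[
\frac{w_S(\De_k\setminus\{j\})}{w_S(j)}\leq
\prod_{s\in S}\big(\ga^\circ_s-w_s(j)\big)\prod_{s\notin S}w_s(j).
\]
The right-hand side does not involve $k$, and its sum over all
$S\subset\{1,\ldots,\sig-1\}$ is $w_\sig(j)\prod_{s<\sig}\ga^\circ_s$. Since
$w_\sig(\De)\leq B_\circ\ga^\circ_\sig$, summing over $j\in\De$ gives
$c_\circ\leq C_\circ$.
\end{proof}

\subsection{Toom's rule}

\begin{proof}[Proof of Theorem~\ref{T:ex}\,{\rm(i)}]
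Let $w_s(i):=\theta^{h(i)/3-i_s}$ with $\theta=1/25$, and let $A_s$ consist of
the two unit vectors other than the $s$-th. With the choice \eqref{det},
$c_\bullet=(2\theta^{1/3})^3=0.32$. Since $w_{\{1,2\}}=1/w_3$, each of the three
sets $S\in\Si$ has $F_S=2(\theta^{-1}+1+\theta)$, so $c_\circ=156.24$. As
$4c_\circ/1352<0.68^2$, the claim follows from \eqref{explicit}.
\end{proof}

\subsection{The triangular model}

\begin{proof}[Proof of Theorem~\ref{T:ex}\,{\rm(ii)}]
We use the polar function, sets, and tilt of \cite{SST25}. Let
$L(i):=(-i_1-i_2,\,2i_1-i_2,\,2i_2-i_1)$ and $w_s:=\theta^{L_s}$ with
$\theta=1/40$. On $\De=\{y_0,\ldots,y_3\}$, the function $w_s$ equals $1$ at
$y_0$, $\theta^{-2}$ at $y_s$, and $\theta$ elsewhere. Take
\[
\begin{array}{lll}
A_{s,k}:=\De\setminus\{y_0,y_k\},&\tau_s(k):=1/4&\mbox{if }s=k,\\[3pt]
A_{s,k}:=\De\setminus\{y_s,y_k\},&\tau_s(k):=2/\sqrt3&\mbox{if }s\neq k.
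\end{array}
\]
In these two cases $w_s(A_{s,k})$ equals $2\theta$ and $1+\theta$, while
$\ov\tau_s(k)$ equals $1/3$ and $4/3$. So (A1) and (A3) hold with
$c_1=c_2=(1+\theta)\sqrt3/2$ and $\de=3/4$. Condition (A2) holds with
$\nu(y_0)=\sqrt3/2$, $\nu(y_1)=\nu(y_2)=4\theta$, $\nu=0$ elsewhere, and
$c_3=\sqrt3/2+8\theta$. This gives $c_\bullet<0.85$. Moreover,
\[
F_S\leq\sum_{j,j'\in\De}\frac{w_S(j')}{w_S(j)}
=(1+2\theta+\theta^{-2})(1+2\theta^{-1}+\theta^2)<1.3\cdot10^5,
\]
so $c_\circ<5.2\cdot10^5$. As $4\cdot10^{-8}c_\circ<0.15^2$, the claim follows
from \eqref{explicit}.
\end{proof}

\subsection{Cooperative branching}

\begin{proof}[Proof of Theorem~\ref{T:ex}\,{\rm(iii)}]
Let $w_1(i):=6^{-i_1-i_2}$ and $w_2:=1/w_1$. Take
$A_{1,1}:=\{(1,0,-1),(0,1,-1)\}$, and let the other three sets $A_{s,k}$ equal
$\{y_0\}$. In Theorem~\ref{T:two} we then have $c_\bullet=1-2r/3$ and
$c_\circ=13$, and \eqref{explicit} is the claim.
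\end{proof}

\end{document}
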